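\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\de}{\mathsf{dist}_{2+\varepsilon}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fac}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hyb}{\textsc{Hybrid $k$-Clustering}}
\newcommand{\kmed}{\textsc{$k$-Median}}
\newcommand{\kcen}{\textsc{$k$-Center}}

\title{Hybrid $k$-Clustering in Polynomial Time:\\ The Price of Radius $2+\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

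\begin{document}
\maketitle

\begin{abstract}
In \hyb{} we place $k$ balls of radius $r$ in a metric space, and each input point pays its distance to the nearest ball. An $(\alpha,\beta)$-approximation uses balls of radius $\beta r$ and pays at most $\alpha$ times the optimum for radius $r$. Fomin, Golovach, Inamdar, Saurabh and Zehavi introduced the problem and asked for the best pair $(\alpha,\beta)$ achievable in polynomial time in general metrics.

For instances in which input points may serve as centers, we determine the threshold for $\beta$ exactly, and the growth of $\alpha$ near the threshold up to logarithmic factors. We give a deterministic polynomial-time $(O(1/\sqrt{\eps}),2+\eps)$-approximation. Although \kcen{} has a $2$-approximation and \kmed{} has a constant-factor approximation, we prove that an $(O(1),2)$-approximation for their hybrid is NP-hard. Under the Small-Set Expansion Hypothesis, we show that the factor $1/\sqrt\eps$ is optimal up to a power of $\log(1/\eps)$.
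\end{abstract}

\section{Introduction}

A courier service has $k$ depots to place. A delivery within distance $r$ of a depot is covered by a flat fee, and a longer one incurs a surcharge for every additional kilometer. Asking whether all surcharges can be avoided is the \kcen{} problem. Minimizing the total surcharge when $r=0$ is the \kmed{} problem. The general case is \hyb, introduced by Fomin, Golovach, Inamdar, Saurabh and Zehavi~\cite{FGISZ}.

To state it formally, let $\dist$ be a metric and put $\dist_r(p,S)=\max\{\dist(p,S)-r,0\}$.

\begin{center}
\fbox{\parbox{0.93\textwidth}{\hyb\\[2pt]
\textbf{Input.} A metric space $(\fac,\dist)$, a multiset $P$ of $n$ points of $\fac$, an integer $k\ge1$, and a radius $r\ge0$.\\
\textbf{Task.} Find $S\subseteq\fac$ with $|S|\le k$ minimizing $\cost_r(P,S)=\sum_{p\in P}\dist_r(p,S)$.}}
\end{center}

The optimum is denoted $\OPT_r$. As in~\cite{FGISZ}, where $\fac=\mathbb R^d$, every input point is an admissible center. Unless stated otherwise, $\fac$ is finite and given explicitly.

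\subsection{Our Results and Techniques}

An \emph{$(\alpha,\beta)$-approximation} is a set $S$ of at most $k$ centers with $\cost_{\beta r}(P,S)\le\alpha\cdot\OPT_r$. The case $\OPT_r=0$ already limits $\beta$.

\begin{proposition}[\cite{HN}]
Unless $\mathsf P=\mathsf{NP}$, there is no polynomial-time $(\alpha,\beta)$-approximation with $\beta<2$, for any $\alpha$.
\end{proposition}

Fomin et al.\ remark that an algorithm of Chakrabarty and Swamy~\cite{CS18} appears to give an $(18,6)$-approximation, and they close their paper by asking for the best possible constants. The natural hope is to keep the guarantees of both parent problems. \emph{Can one combine the optimal radius factor $2$ of \kcen{} with a constant factor in the cost?} Our main theorem comes arbitrarily close.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given an instance of \hyb{} and $0<\eps\le1$, returns an $(O(1/\sqrt\eps),\,2+\eps)$-approximation.
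\end{theorem}

To our knowledge, no constant $\alpha$ was previously established for any $\beta<3$. We have not optimized the hidden constant, which is large. Our second theorem shows that the $\eps$ is necessary, and that the square root is the right dependence on it.

\begin{theorem}\label{thm:hard}
There are constants $c_1,c_2>0$ such that, unless $\mathsf P=\mathsf{NP}$, the following hold even when $\fac=P$.
\begin{enumerate}
\item There is no polynomial-time $(c_1\log n,\,2)$-approximation.
\item Assume the Small-Set Expansion Hypothesis. For every sufficiently small fixed $\eps>0$, there is no polynomial-time $\bigl(\eps^{-1/2}/\log^{c_2}(1/\eps),\,2+\eps\bigr)$-approximation.
\end{enumerate}
\end{theorem}

Thus, if $\mathsf P\ne\mathsf{NP}$, a constant $\alpha$ is achievable exactly when $\beta>2$. The algorithm rounds the natural linear program, and we also show that the gap of this program is $\Theta(1/\sqrt\eps)$ (Proposition~\ref{prop:gap}).

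We describe the main ideas for $r=1$. Filtering the LP solution gives a good solution with $k+\Delta$ centers, each of which owns slightly less than one unit of LP mass. The missing mass may lie only about $\eps$ outside the unit ball, so the LP pays only about $\eps$ for it. Deleting a center, however, can cost each of its points a constant. Direct accounting therefore loses a factor $1/\eps$.

To lose less, we arrange that most points of a deleted center have a \emph{backup} center within distance $2+2\sqrt\eps$. Suppose that many points of a center $j$ have no backup. Each of them then sees almost a full unit of LP mass that no other center uses. We swap $j$ for the cheapest of them, and the new center almost pays for itself. Since the excess $\Delta$ is positive, not all centers can be swapped in this way, and those that remain are cheap to delete.

The difficulty is that a swap harms the points that relied on $j$, and at radius $2+\eps$ there is no room to reroute them. The harm depends on how many points share one LP facility. We therefore choose the initial centers in order of decreasing density, and work only in a window of $\Theta(\Delta/\sqrt\eps)$ centers that starts at the sparse end. Additional centers cover the mass released by swaps, which may increase $\Delta$. The key invariant is that the centers not yet reached by the window always miss at least $\Delta/4$ units of mass in total. This bounds the density in the window by a quantity inversely proportional to $\Delta$, so $\Delta$ cancels from the final cost.

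\subsection{Related Problems}

\subparagraph*{Parameterized algorithms.}
Fomin et al.~\cite{FGISZ} give a $(1+\eps,1+\eps)$-approximation in $\mathbb R^d$ in time $2^{(kd/\eps)^{O(1)}}n^{O(1)}$. Gadekar and Inamdar~\cite{GI} remove the exponential dependence on $d$, extend the scheme to metrics of bounded algorithmic scatter dimension, and construct coresets in doubling metrics. These schemes take time exponential in $k$.

\subparagraph*{Truncated distances.}
Costs of the form $\dist_r$ arise in algorithms for \textsc{Ordered $k$-Median}~\cite{CS18,CS19}. With a separate radius for each point, the problem is called \kmed{} with discounts. Ganesh, Maggs and Panigrahi~\cite{GMP} obtain radius factor $9$ and cost factor $6$ for it, and Deng~\cite{Deng} improves both. These algorithms also work when input points are not admissible centers. In that model $\beta<3$ is NP-hard~\cite{HS}.

\subparagraph*{Median and center objectives.}
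For \kmed{} itself, the ratio $2+\eps$~\cite{CGLSS,BGHLWW} has been improved in recent preprints~\cite{Buhai,OAI}. Alamdari and Shmoys~\cite{AS} and Dai, Li and Peng~\cite{DLP} approximate the center and median objectives simultaneously, which is a different way to combine them. For \kcen{} with outliers, factor $2$ is attainable~\cite{CGK}. By Theorem~\ref{thm:hard}, this changes when outliers are charged by distance instead of being counted.

Our preprocessing adapts two known tools: the filtering and nearest-neighbor coloring of Charikar, Guha, Tardos and Shmoys~\cite{CGTS}, and the densest-first greedy choice of Charikar, Khuller, Mount and Narasimhan~\cite{CKMN}.

\section{Bicriteria Approximation in General Metrics}

For $r=0$ we use any constant-factor algorithm for \kmed~\cite{CGTS}. Otherwise we scale so that $r=1$. After decreasing $\eps$ by at most a constant factor, we may assume that
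\[
\eta:=\sqrt\eps\quad\text{is a power of $2$ and}\quad\eta\le2^{-10}.
\]
Write $e(p,c)=\dist_1(p,c)$. For all $p,q,c$, the triangle inequality gives
\begin{equation}\label{eq:tri}
\dist(p,q)\le2+e(p,c)+e(q,c).
\end{equation}
We solve the linear program
\begin{equation}\label{eq:lp}
\min\Bigl\{\sum_{p\in P}\sum_{c\in\fac}x_{pc}\,e(p,c)\ :\ \sum_cx_{pc}=1\ \ \forall p,\quad0\le x_{pc}\le y_c\ \ \forall p,c,\quad\sum_cy_c\le k\Bigr\}.
\end{equation}
Its value $L$ is at most $\OPT_1$. Our goal is a solution of cost $O(L/\eta)$ at radius $2+\eps$.

By splitting each element of $\fac$ into at most $n+1$ co-located copies, we may assume that $x_{pc}\in\{0,y_c\}$. We call the copies \emph{sites}, and call $y(Z)=\sum_{c\in Z}y_c$ the \emph{mass} of a set $Z$ of sites. Let $F_p=\{c:x_{pc}>0\}$ and $C_p=\sum_{c\in F_p}y_c\,e(p,c)$. Then $y(F_p)=1$ and $\sum_pC_p=L$.

A point $p$ is \emph{cheap} if $C_p\le\eta/64$. For a cheap point, let $\rho_p=\min\{\eta,\max\{\eps/2,C_p/\eta\}\}$ and
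\[
A_p=\{c\in F_p:e(p,c)\le\rho_p\},\qquad B_p=\{c\in F_p:e(p,c)\le\eta\}.
\]
Note that $A_p\subseteq B_p$. Markov's inequality and~\eqref{eq:tri} give the following.

\begin{observation}\label{obs}
Let $p$ and $q$ be cheap.
\begin{enumerate}
\item $1-y(B_p)\le C_p/\eta$, and $1-y(A_p)\le\min\{2C_p/\eps,\ \eta+C_p/\eta\}<1/10$.
\item If $B_p\cap B_q\ne\emptyset$, then $\dist(p,q)\le2+2\eta<3$.
\item If $A_p\cap A_q\ne\emptyset$, then $\de(p,q)\le(C_p+C_q)/\eta$.
\end{enumerate}
\end{observation}

\subsection{Preprocessing}

\subparagraph*{Step 1.} Choosing centers in order of density.

Let $U_1$ be the set of cheap points. For $i=1,2,\dots$, while $U_i\ne\emptyset$, we choose a center $j_i$ as follows. Put $Z_i=\bigcup_{h<i}A_{j_h}$ and $\mu_i(p)=y(A_p\cap Z_i)$. Pick a site $c_i$ for which
\[
N_i=\{p\in U_i:c_i\in A_p\}
\]
is largest, and let $\omega_i=|N_i|\ge1$. Pick $j_i\in N_i$ such that $C_{j_i}$ and $\mu_i(j_i)$ are at most twice the averages of $C_p$ and $\mu_i(p)$ over $N_i$, respectively. This is possible because each condition fails for fewer than half of the points of $N_i$. The center $j_i$ \emph{owns} the set $O_{j_i}=A_{j_i}\setminus Z_i$, and its \emph{deficit} is $z_{j_i}=1-y(O_{j_i})$. We obtain $U_{i+1}$ from $U_i$ by removing every $p$ such that
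\[
\text{(i) }p\in N_i,\qquad\text{(ii) }\dist(p,j_i)\le2+\eps,\qquad\text{or (iii) }\mu_{i+1}(p)>\eta.
\]
Let $J=\{j_1,j_2,\dots\}$. The owned sets are pairwise disjoint and $\omega_1\ge\omega_2\ge\cdots$. Every site lies in $A_p$ for at most $\omega_i$ points $p\in U_i$.

\begin{lemma}\label{lem:greedy}
We have $z_j\le2\eta+C_j/\eta$ for all $j\in J$, and
\[
\sum_i\omega_iC_{j_i}\le2L,\qquad\sum_i\omega_iz_{j_i}\le10L/\eps.
\]
Moreover, the cheap points have an assignment $\sigma$ to $J$ with $\sum_p\de(p,\sigma(p))\le5L/\eta$, such that $\dist(p,\sigma(p))\le3$, $\sigma(j)=j$ for $j\in J$, and $\sigma(p)=j_h$ implies $p\in U_h$.
\end{lemma}

\begin{proof}
Since $z_{j_i}=1-y(A_{j_i})+\mu_i(j_i)$, the first bound follows from Observation~\ref{obs} and rule~(iii). The sets $N_i$ are disjoint, so $\sum_i\omega_iC_{j_i}\le2\sum_i\sum_{p\in N_i}C_p\le2L$.

For a cheap point $p$, define
\[
\Gamma_p=\sum_{h:\,p\in U_h}\ \sum_{c\in A_p\cap O_{j_h}}y_c\bigl(e(p,c)+e(j_h,c)\bigr).
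\]
A site of $O_{j_h}$ appears in this sum for at most $\omega_h$ points. Hence $\sum_p\Gamma_p\le L+\sum_h\omega_hC_{j_h}\le3L$.

If $p\in U_i$, then $\dist(p,j_h)>2+\eps$ for all $h<i$. By~\eqref{eq:tri}, $e(p,c)+e(j_h,c)>\eps$ for every site $c$, and so $\mu_i(p)\le\Gamma_p/\eps$. Therefore
\[
\sum_i\omega_iz_{j_i}\le\frac2\eps\sum_i\omega_iC_{j_i}+2\sum_i\sum_{p\in N_i}\mu_i(p)\le\frac{4L}\eps+\frac{6L}\eps.
\]

Now let $p$ be removed in round $i$, and consider the first rule that applies to it. For rules (i) and (ii), set $\sigma(p)=j_i$. Rule~(ii) costs nothing. By Observation~\ref{obs}, rule~(i) costs at most $\sum_i\sum_{p\in N_i}(C_p+C_{j_i})/\eta\le3L/\eta$ in total. For rule~(iii), the sites in the sum $\Gamma_p$ have mass more than $\eta$. One of them, say $c\in O_{j_h}$, thus has $e(p,c)+e(j_h,c)\le\Gamma_p/\eta$, and we set $\sigma(p)=j_h$. The terms $e(p,c)$ in these costs can be charged to $C_p/\eta$, which the bound for rule~(i) includes but does not use. The terms $e(j_h,c)$ add at most $2L/\eta$. In all cases $\dist(p,\sigma(p))\le3$.
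\end{proof}

\subparagraph*{Step 2.} Handling the remaining points and isolated centers.

Start with $S_0=J$ and scan the points that are not cheap in nondecreasing order of $C_p$. Add $p$ to $S_0$ if $\dist(p,S_0)>256(1+C_p)$, and then let $\sigma(p)$ be a nearest point of $S_0$. For these points $1+C_p=O(C_p/\eta)$, so
\begin{equation}\label{eq:sigma}
\sum_{p\in P}\de(p,\sigma(p))=O(L/\eta).
\end{equation}
If $|S_0|\le k$, we return $S_0$. This happens in particular when $L=0$, because then all points are cheap and all deficits vanish. From now on, $L>0$ and $\Delta_0:=|S_0|-k\ge1$.

For $s\in S_0$, let $d_s=\dist(s,S_0\setminus\{s\})$. Properly $2$-color a minimum spanning tree of $S_0$. Every $s$ then has a center of the other color at distance $d_s$.

Call $s$ \emph{isolated} if $d_s>256$, and let $I$ be the set of isolated centers. Because of the scanning order, each $s\in S_0\setminus J$ satisfies $d_s>256(1+C_s)$ and is isolated. For $s\in I$, we let $s$ own the set $O_s=\{c:\dist(s,c)<d_s/2\}$, in place of any set from Step~1. Put $\zeta_s=\max\{0,1-y(O_s)\}$.

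\begin{lemma}\label{lem:iso}
If $\sum_{s\in I}\zeta_s>\Delta_0/16$, then we can find $k$ centers of cost $O(L/\eta)$ at radius $2+\eps$.
\end{lemma}

\begin{proof}
Let $s\in I$ and $\sigma(p)=s$. If $\dist(p,s)\le d_s/4$, then $F_p\setminus O_s$ has mass at least $\zeta_s$, and its sites satisfy $e(p,c)\ge d_s/4-1\ge d_s/8$. Thus $\zeta_sd_s\le8C_p$. Taking $p=s$ and using $d_s>256C_s$ shows that $\zeta_s\le1/32$. If instead $\dist(p,s)>d_s/4$, then $\zeta_sd_s\le8\,\de(p,s)$. With $w_s=d_s|\sigma^{-1}(s)|$, we conclude from~\eqref{eq:sigma} that $\sum_{s\in I}\zeta_sw_s=O(L/\eta)$.

In one color class, the numbers $32\zeta_s\in[0,1]$ sum to at least $\Delta_0$. So this class has at least $\Delta_0$ isolated centers, and the $\Delta_0$ smallest values $w_s$ among them sum to at most $\sum_{s\in I}32\zeta_sw_s$. Delete these centers and send their points to the nearest center of the other color. Deleting $s$ adds at most $w_s$ to~\eqref{eq:sigma}.
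\end{proof}

We may therefore assume that
\begin{equation}\label{eq:iso}
\sum_{s\in I}\zeta_s\le\Delta_0/16.
\end{equation}
Let $R=S_0\setminus I\subseteq J$, ordered as in Step~1. A point $p$ is \emph{active} if it is cheap and $\sigma(p)\in R$. The centers in $R$ are active, and those in $I$ are not.

The sets $O_s$ with $s\in I$ are pairwise disjoint. They are also disjoint from $B_p$ for every active $p$. Indeed, the sites of $B_p$ are within distance $5$ of $\sigma(p)$, and hence at distance at least $d_s-5>d_s/2$ from $s$.

\subsection{Main Algorithm}

We maintain a set of centers
\[
S=I\uplus S^\circ,\qquad S^\circ=R'\uplus W\uplus Q\uplus E.
\]
Here $R'$ is a prefix of $R$, whose centers we call \emph{frozen}. The set $W\subseteq R$ is the \emph{window}, $Q$ contains the centers brought in by swaps, and $E$ contains extra centers. We always write $\Delta=|S|-k$ for the current excess. For $j\in W$, the points without a backup are
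\[
P_j=\{p\text{ active}: j\text{ is the only }s\in S^\circ\text{ with }B_s\cap B_p\ne\emptyset\}.
\]
There are three operations.

\begin{description}
\item[Add.] If an active point $p$ has $y\bigl(B_p\setminus\bigcup_{s\in S^\circ}B_s\bigr)\ge1/2$, let $O_p$ be this set and put $p$ into $E$.
\item[Thaw.] If $|W|<\Delta/(32\eta)$ and $R'\neq\emptyset$, move the last center of $R'$ to $W$.
\item[Swap.] If some $j\in W$ has $|P_j|\ge16L/(\eta\Delta)$, choose $q\in P_j$ with the smallest $C_q$. Remove $j$ from $W$, put $q$ into $Q$, and let $O_q=B_q$.
\end{description}

Neither Add nor Swap inserts a point that is already a center, except that Swap may choose $q=j$. So $\Delta=\Delta_0+|E|$ at all times, and $\Delta$ never decreases.

\begin{algorithm}[ht]
\caption{\texttt{RemoveExcess}}\label{alg}
\begin{algorithmic}[1]
\State $R'\gets R$, and $W,Q,E\gets\emptyset$
\State Apply Add as long as possible
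\If{$\sum_{j\in R}C_j>\eta\Delta/16$}\Comment{easy case}
\State Move the last $2\Delta$ centers of $R'$ to $W$
\Else\Comment{main case}
\State Apply Add, Thaw and Swap, in any order, as long as possible\label{lin:loop}
\EndIf
\State Let $W'$ be a largest color class of $W$\label{lin:color}
\State \Return $S\setminus X$, where $X$ is a uniformly random subset of $W'$ of size $\Delta$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} distinguishes two cases. In the easy case, the last centers of $R$ are sparse enough to be deleted without backups. In the main case, line~\ref{lin:loop} moves the window toward the dense end of $R$ until each of its centers has few points without a backup.

\subsection{Analysis}

\paragraph*{Invariant.}
The next lemma holds for all intermediate states of the algorithm.

\begin{lemma}\label{lem:inv}
The sets $O_s$, $s\in S$, are pairwise disjoint, and $O_s\subseteq B_s$ for $s\in S^\circ$. In the main case we also have
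\[
\sum_{q\in Q}C_q\le\eta\Delta/16\qquad\text{and}\qquad\sum_{j\in R'}z_j\ge\Delta/4.
\]
\end{lemma}

\begin{proof}
The first assertion holds initially. A set assigned by Add or Swap is contained in $B_p$ for the new center $p$, which is active. It thus avoids $O_s$ for $s\in I$. By definition, it also avoids $B_s$ for every other $s$ that remains in $S^\circ$.

Suppose $p\in P_j$ when $j$ is swapped. Any center $j'$ that is swapped later belongs to $S^\circ$ at this moment, so $B_{j'}\cap B_p=\emptyset$. Hence the sets $P_j$ used by different swaps are disjoint. As $\Delta$ never decreases, each of them has size at least $16L/(\eta\Delta)$ for the current $\Delta$. The point $q$ chosen from $P_j$ therefore has $C_q\le\frac{\eta\Delta}{16L}\sum_{p\in P_j}C_p$. Summing over the swaps gives the bound for $Q$.

The total mass is at most $k$, so disjointness gives $\Delta\le\sum_{s\in S}(1-y(O_s))$. We bound the parts of this sum.
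\begin{itemize}
\item $I$ contributes at most $\Delta/16$, by~\eqref{eq:iso}.
\item $W$ contributes at most $2\eta|W|+\sum_{j\in R}C_j/\eta\le\Delta/8$. This uses Lemma~\ref{lem:greedy}, the condition of the main case, and $|W|\le\Delta/(32\eta)$, which holds because $\Delta/(32\eta)$ is an integer.
\item $Q$ contributes at most $\sum_{q\in Q}C_q/\eta\le\Delta/16$, by Observation~\ref{obs}.
\item $E$ contributes at most $|E|/2\le\Delta/2$.
\end{itemize}
The remaining $\Delta/4$ must come from $R'$.
\end{proof}

\paragraph*{Proof of Correctness.}
By disjointness, Add is applied at most $2k$ times. Thaw and Swap are each applied at most $|R|$ times. From now on, all notation refers to the state at line~\ref{lin:color}. We will see that $R'\ne\emptyset$ in both cases. Let $j_i$ be its last center and let $H=\omega_i$, so that $\omega_h\ge H$ for every frozen $j_h$.

\subparagraph*{Easy case.}
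Every $j\in R$ has $C_j\le\eta/64$. Hence $|R|>4\Delta$, the window is well defined, and $\sum_{j\in W}C_j\le\eta\Delta/32$. It follows that $\sum_{j\in R'}C_j\ge\eta\Delta/32$. Lemma~\ref{lem:greedy} now gives
\begin{equation}\label{eq:easy}
H\Delta\le64L/\eta,\qquad|W'|\ge\Delta.
\end{equation}

\subparagraph*{Main case.}
By Lemma~\ref{lem:inv}, $R'$ is never empty. Since Thaw no longer applies, $|W|=\Delta/(32\eta)$. Lemmas~\ref{lem:greedy} and~\ref{lem:inv} give $H\Delta/4\le10L/\eps$. Since Swap no longer applies either, we have
\begin{equation}\label{eq:main}
H\Delta\le40L/\eps,\qquad|W'|\ge\Delta/(64\eta),\qquad|P_j|<16L/(\eta\Delta)\quad\text{for all }j\in W.
\end{equation}

In both cases $X$ is well defined and $|S\setminus X|=k$. In both cases we also have $\eta H\Delta=O(L/\eta)$, and $\sum_{s\in W\cup Q\cup E}C_s\le\eta\Delta(\frac1{16}+\frac1{16}+\frac1{64})\le\eta\Delta$. The frozen centers satisfy $H\sum_{j\in R'}C_j\le2L$ by Lemma~\ref{lem:greedy}. Thus
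\begin{equation}\label{eq:harm}
H\sum_{s\in S^\circ}C_s\le2L+\eta H\Delta=O(L/\eta).
\end{equation}

\begin{lemma}\label{lem:cost}
$\Ex[\cost_{2+\eps}(P,S\setminus X)]=O(L/\eta)$.
\end{lemma}

\begin{proof}
Write $h_p=\de(p,S\setminus X)$. Every $j\in R\setminus X$ either belongs to $S\setminus X$ or was swapped for a point of $Q$ within distance $3$. Every $j\in X$ has a center of $S_0$ of the other color within distance $256$, and that center lies in $R\setminus X$. Therefore
\begin{equation}\label{eq:near}
\dist(j,S\setminus X)\le259\qquad\text{for all }j\in R.
\end{equation}
A point with $\sigma(p)\in I\cup R'$ pays no more than it does in~\eqref{eq:sigma}. By~\eqref{eq:near}, a point that is not cheap pays at most $259=O(C_p/\eta)$ more than it does there. It remains to treat the set $V$ of active points with $\sigma(p)\notin R'$. These points always have $h_p\le262$. By Lemma~\ref{lem:greedy} we have $V\subseteq U_i$, so every site lies in $A_p$ for at most $H$ points $p\in V$.

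For each site $c\in\bigcup_{s\in S^\circ}B_s$, fix a center $s(c)\in S^\circ$ with $c\in B_{s(c)}$. For $p\in V$, let $A'_p=A_p\cap\bigcup_{s\in S^\circ}B_s$. Add no longer applies, so $y(A'_p)\ge9/10-1/2=2/5$. Define
\[
G_p=\sum_{c\in A'_p}y_c\bigl(e(p,c)+e(s(c),c)\bigr),\qquad\ell_p(j)=y\bigl(\{c\in A'_p:s(c)=j\}\bigr).
\]
Counting each site at most $H$ times and using~\eqref{eq:harm}, we obtain
\[
\sum_{p\in V}G_p\le L+H\sum_{s\in S^\circ}C_s=O(L/\eta),\qquad\sum_{p\in V}\ell_p(j)\le H\quad\text{for all }j.
\]

If $\sum_{j\in X}\ell_p(j)\le1/5$, then the sites $c\in A'_p$ with $s(c)\notin X$ have mass at least $1/5$. Averaging~\eqref{eq:tri} over them gives $h_p\le5G_p$. Otherwise $5\sum_{j\in X}\ell_p(j)>1$. In either event, $h_p\le5G_p+5\sum_{j\in X}\ell_p(j)h_p$. Consequently,
\[
\Ex\sum_{p\in V}h_p\le O(L/\eta)+5\sum_{j\in W'}\Pr[j\in X]\cdot T_j,\qquad\text{where }T_j=\sum_{p\in V}\ell_p(j)\,\Ex[h_p\mid j\in X].
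\]
The probabilities sum to $\Delta$, so it suffices to prove that $\Delta T_j=O(L/\eta)$.

In the easy case, $T_j\le262H$, and~\eqref{eq:easy} applies.

In the main case, the points of $P_j$ contribute at most $262|P_j|$ to $T_j$. Any other $p\in V$ with $\ell_p(j)>0$ has a center $s\in S^\circ\setminus\{j\}$ with $B_s\cap B_p\ne\emptyset$. If $s\notin X$, then $h_p\le2\eta$. Also $\Pr[s\in X\mid j\in X]\le\Delta/|W'|\le64\eta$. So $\Ex[h_p\mid j\in X]=O(\eta)$ for such $p$. Hence $T_j=O(|P_j|+\eta H)$, and~\eqref{eq:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All steps take polynomial time, and only the choice of $X$ is random. Given any part of $X$, the probability that a specified set of centers is entirely deleted is zero or a ratio of binomial coefficients. Applying this to the $t$ centers nearest to $p$, for all $p$ and $t$, gives the conditional expected cost. We can thus choose the elements of $X$ one at a time without increasing the expectation. The theorem follows from~\eqref{eq:sigma}, Lemmas~\ref{lem:iso} and~\ref{lem:cost}, and $L\le\OPT_1$.
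\end{proof}

\paragraph*{Euclidean Spaces.}
The theorem extends to the continuous setting of~\cite{FGISZ}, with both $k$ and $d$ unrestricted. The discretization uses a gradient step in the style of~\cite{BC}.

\begin{corollary}
For $\fac=\mathbb R^d$, an $(O(1/\sqrt\eps),2+\eps)$-approximation can be computed in time $n^{O(1/\eps^2)}d^{O(1)}$, assuming exact arithmetic for distances.
\end{corollary}

\begin{proof}
Let $\fac'$ consist of all points reachable from a point of $P$ by at most $4/\eps^2$ steps of length $\eps r$, each directed toward a point of $P$. Let $c$ be an optimal center, and let $x\in P$ be nearest to $c$. If $\dist(x,c)\ge2r$, then $\dist(p,x)\le2\dist(p,c)\le4\dist_r(p,c)$ for all $p\in P$.

Otherwise, as long as some $p\in P$ has $\dist(p,x)>\dist(p,c)+\eps r$, move $x$ one step toward $p$. The unit direction $u$ of this step satisfies $\langle u,c-x\rangle\ge\dist(p,x)-\dist(p,c)>\eps r$. So $\|x-c\|^2$ drops by more than $\eps^2r^2$, and the walk stops at a point of $\fac'$.

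Hence the optimum over $\fac'$ at radius $(1+\eps)r$ is at most $4\OPT_r$. Apply Theorem~\ref{thm:main} to this instance and rescale $\eps$.
\end{proof}

\section{Lower Bounds}

All our instances have $r=1$. Each is described by a bipartite graph between weighted \emph{clients} and \emph{sites}, with edge lengths in $[1,2]$. Both clients and sites are admissible centers. Distances are shortest-path distances, truncated at $4$. So a center at distance less than $3$ from a client is the client itself, an adjacent site, or a client that shares a site with it.

The weights have a polynomially bounded common denominator, and we realize them by co-located points. To obtain $\fac=P$, give every site a sufficiently small inverse-polynomial weight. This changes the gaps below by at most a factor of $2$.

\subsection{The Integrality Gap}

The following instance shows where the square root comes from.

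\begin{proposition}\label{prop:gap}
For $0<\eps\le1/2$, there is an instance on which every set of $k$ centers has cost $\Omega(\eps)$ at radius $2+\eps$, while the value of~\eqref{eq:lp} is $O(\eps^{3/2})$.
\end{proposition}

\begin{proof}
Let $q=\lceil\eps^{-1/2}\rceil$, $m=8q$ and $k=m-m/(2q)$. There are $m$ sites $a_i$, $m/4$ sites $b_l$, and $2m$ further sites, called $z$-sites. There are two kinds of clients.
\begin{itemize}
\item For each $i$ and each set $u$ of eight $z$-sites, a \emph{heavy} client $(i,u)$ has an edge of length $1$ to $a_i$ and edges of length $1+2\eps$ to the sites of $u$.
\item For each $i$ and $l$, a \emph{light} client $(i,l)$ has edges of length $1+2\eps$ to $a_i$ and $b_l$.
\end{itemize}
The heavy clients share weight $1$ equally, and the light clients share weight $1/q$ equally. Opening the three kinds of sites to extents $1-1/q$, $1/q$ and $1/(8q)$ uses mass $k$ and has LP cost at most $4\eps/q$.

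Now fix $k$ centers. Call $i$ \emph{weak} if neither $a_i$ nor a heavy client $(i,u)$ is a center. At most half of the $z$-sites are centers, so a constant fraction of the sets $u$ contain no center. For such $u$ and weak $i$, the client $(i,u)$ pays at least $\eps$. If at least $m/8$ indices are weak, the cost is therefore $\Omega(\eps)$.

Otherwise, fewer than $m/8$ centers are light clients or sites $b_l$. Then at least half of the indices $l$ occur in no center. At least $m-k=m/(2q)$ indices $i$ also occur in no center. The corresponding light clients have total weight at least $1/(4q^2)=\Omega(\eps)$, and each pays at least $1/2$.
\end{proof}

\subsection{NP-Hardness at Radius Factor Two}

We use two known gap problems. Each is NP-hard under a polynomial-time reduction from 3SAT.
\begin{itemize}
\item \textsc{Max Coverage}~\cite{Feige}. Given a family $\mathcal T$ of subsets of $\Omega$ and an integer $g$, either some $g$ sets cover $\Omega$, or every $g$ sets cover at most $2/3$ of it.
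\item \textsc{Set Cover}~\cite{DS}. Given a set system and an integer $\tau_0$, either there is a cover of size at most $\tau_0$, or every cover has size greater than $\gamma\tau_0$. Here $\gamma=\Theta(\log N_0)$, where $N_0$ is the size of the formula.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:hard}, part 1]
Apply both reductions to the same formula. Let $(Y,\mathcal S)$ be the disjoint union of $2g$ copies of the \textsc{Set Cover} instance. Put
\[
\tau=2g\tau_0,\qquad\alpha=\lfloor\gamma/20\rfloor\ge1,\qquad N=|\mathcal S|,\qquad M=4\alpha\tau N|Y|,\qquad t=1/M^2.
\]
The sites are $a_S$ and $b_S$ for $S\in\mathcal S$, and $z_T$ for $T\in\mathcal T$. The clients are as follows.
\begin{itemize}
\item For $S\in\mathcal S$ and $u\in\Omega$, the client $(S,u)$ has weight $1/|\Omega|$. It has an edge of length $1$ to $a_S$, and edges of length $1+t$ to all $z_T$ with $u\in T$.
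\item For $S\in\mathcal S$, the \emph{guard} of $S$ has weight $1/N$ and edges of length $1+t$ to $a_S$ and $b_S$.
\item Each element $v\in Y$ is a client of weight $1/(M|Y|)$, with edges of length $1+1/M$ to all $b_S$ with $v\in S$.
\end{itemize}
The \emph{cell} of $S$ consists of $a_S$, $b_S$, the guard of $S$ and the clients $(S,u)$. Let $k=N+g$.

Suppose the formula is satisfiable. Open $b_S$ for the sets of a cover of size at most $\tau$, open $a_S$ for all other sets, and open $g$ sites $z_T$ whose sets cover $\Omega$. This shows that $\OPT_1\le\tau t+t+t\le3\tau t$.

Suppose the formula is unsatisfiable, and that some $k$ centers have cost at most $3\alpha\tau t$ at radius $2$. A guard whose cell has no center would contribute at least $1/(NM)>3\alpha\tau t$. So every cell has a center. In particular, at most $g$ centers lie outside the cells, and at most $g$ cells have two or more centers.

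Call $S$ \emph{weak} if neither $a_S$ nor a client $(S,u)$ is a center. The open sites $z_T$ miss at least a third of $\Omega$, so each weak set contributes at least $t/3$. There are thus at most $9\alpha\tau$ weak sets. Let $\mathcal S'$ consist of the sets $S$ for which $b_S$ or the guard is a center. Each of them is weak or has two centers in its cell, so $|\mathcal S'|\le9\alpha\tau+g\le10\alpha\tau$.

In at least $g$ of the $2g$ copies, no element is a center. An element of such a copy that is not covered by $\mathcal S'$ would contribute at least $1/(M|Y|)>3\alpha\tau t$. So $\mathcal S'$ covers these copies, and $|\mathcal S'|>g\gamma\tau_0\ge10\alpha\tau$, a contradiction.

An $(\alpha,2)$-approximation therefore decides satisfiability. Since $n=N_0^{O(1)}$, we have $\alpha=\Omega(\log n)$.
\end{proof}

\subsection{Optimality of the Square Root}

For a regular graph on a vertex set $V$, let $M$ be its random-walk matrix. Expectations, inner products and the measure $\mu$ are taken under the uniform distribution on $V$. The Small-Set Expansion Hypothesis~\cite{RS} states that for every $\xi>0$ there is a $\delta>0$ for which the following is NP-hard: distinguish regular graphs in which some set of measure $\delta$ has edge expansion at most $\xi$ from those in which all such sets have expansion at least $1-\xi$. We need a consequence due to Raghavendra, Steurer and Tulsiani.

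\begin{proposition}[\cite{RST}]\label{prop:sse}
Assume the Small-Set Expansion Hypothesis. There is a constant $c\in(0,1)$ such that, for every integer $q\ge2$, it is NP-hard to distinguish the following cases for a regular graph.
\begin{description}
\item[Yes.] Some $Y\subseteq V$ with $\mu(Y)=1/q$ has $\langle\one_Y,M\one_Y\rangle\ge\frac34\mu(Y)$.
\item[No.] Every $Z\subseteq V$ has $\langle\one_Z,M\one_Z\rangle\le\mu(Z)^{1+c}+q^{-4}$.
\end{description}
\end{proposition}

This is the formulation for regular graphs in~\cite[Section~2.4]{APW}, with the noise parameter fixed to a small constant. We have bounded the Gaussian noise stability appearing there by $\Gamma_\rho(\mu)\le\mu^{2/(1+\rho)}$, which follows from hypercontractivity~\cite{OD}. We may assume that $|V|\ge q^2$.

Let $t=O(\log\log q)$ be the smallest even integer with $(q^{-2})^{(1-c/2)^t}\ge1/2$. In the No case, $t$ steps of the walk spread out every small set. The argument is in the spirit of~\cite{LS}.

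\begin{lemma}\label{lem:spread}
Let $0<\delta<1$, $\theta_*=(\delta/(14t))^{2/c}$ and $\nu=\delta\theta_*/2$. In the No case, $\langle\one_Z,M^tf\rangle\le\delta$ for every $f:V\to[0,q^2]$ with $\Ex f\le1$ and every $Z\subseteq V$ with $\mu(Z)\le\nu$.
\end{lemma}

\begin{proof}
We first analyze one step. Let $q^{-2}\le\theta\le1$, and suppose $0\le f\le1/\theta$ and $\Ex f\le1$. Put $\theta'=\theta^{1-c/2}$ and $K=\{v:Mf(v)>1/\theta'\}$, so that $\mu(K)\le\theta'$. Form a random set $Z'$ by including each $v$ independently with probability $\pi(v)=\max\{\theta f(v),(\theta/\theta')\one_K(v)\}$.

Since $\Ex\pi\le2\theta$, the second moment of $\mu(Z')$ is at most $4\theta^2+2\theta/|V|\le6\theta^2$. The No condition and Jensen's inequality give
\[
\frac{\theta^2}{\theta'}\langle\one_K,Mf\rangle\le\langle\pi,M\pi\rangle\le\Ex_{Z'}\langle\one_{Z'},M\one_{Z'}\rangle\le(6\theta^2)^{(1+c)/2}+q^{-4}\le7\theta^{1+c}.
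\]
So $Mf$ is the sum of two nonnegative functions, one bounded by $1/\theta'$ and one with mean at most $7\theta^{c/2}$.

Start from $\theta=q^{-2}$ and repeat this step on the bounded part while $\theta\le\theta_*$. As $\theta_*<1/2$, there are at most $t$ repetitions. The matrix $M$ preserves means and upper bounds. Hence $M^tf$ is the sum of a function bounded by $1/\theta_*$ and a nonnegative function with mean at most $7t\theta_*^{c/2}=\delta/2$. Finally, $\nu/\theta_*=\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}, part 2]
Let $\eps$ be small, and put
\[
q=\lceil\eps^{-1/2}\rceil,\qquad\kappa=(3/4)^t,\qquad D=\lceil(2/\kappa)\ln q\rceil,\qquad\delta=\frac1{4D},\qquad\varphi_0=\frac{\kappa\delta\nu}{64D},
\]
with $\nu$ as in Lemma~\ref{lem:spread}. Both $\kappa$ and $\varphi_0$ are at least $(\log q)^{-O(1)}$.

From one 3SAT formula, construct a graph as in Proposition~\ref{prop:sse}, with $m=|V|$ vertices, and a \textsc{Max Coverage} instance $(\Omega,\mathcal T,g)$. We may assume that $g\ge100/\kappa$, since otherwise exhaustive search solves the latter in polynomial time. Put
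\[
g_1=\lfloor g/5\rfloor,\qquad g'=g+g_1,\qquad h=\lfloor\kappa g_1/4\rfloor\ge\kappa g'/64,\qquad k=g'm-hm/q.
\]
For each $v\in V$, create sites $a_{v,i}$ for $i\in[g']$, sites $b_{v,l}$ for $l\in[h]$, and sites $z_{v,T}$ for $T\in\mathcal T$. We call a pair $(v,i)$ a \emph{slot}. Every client belongs to one slot.
\begin{itemize}
\item The \emph{heavy} clients $(v,i,u)$, with $u\in\Omega$, share weight $1$ equally. The client $(v,i,u)$ has an edge of length $1$ to $a_{v,i}$, and edges of length $1+2\eps$ to all $z_{v,T}$ with $u\in T$.
\item A \emph{light} client is an outcome of the following experiment, and its weight is $1/q$ times the probability of that outcome. Choose a uniform slot $(v,i)$. Independently for $s=1,\dots,D$, let $v_s$ be the end of a $t$-step walk from $v$, and let $l_s\in[h]$ be uniform. The client has edges of length $1+2\eps$ to $a_{v,i}$ and to all $b_{v_s,l_s}$.
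\end{itemize}
For fixed $\eps$, the instance has polynomial size.

\subparagraph*{Completeness.}
Since $t$ is even, Jensen's inequality over the spectrum of $M$ gives $\langle\one_Y,M^t\one_Y\rangle\ge\kappa\mu(Y)$. So $Y'=\{v\in Y:M^t\one_Y(v)\ge\kappa/2\}$ has at least $\kappa|Y|/2$ vertices. Open all $a_{v,i}$ with $v\notin Y'$ and all $b_{v,l}$ with $v\in Y$. For each $v\in Y'$, open $g$ sites $z_{v,T}$ whose sets cover $\Omega$. The number of centers is at most $g'm-g_1|Y'|+h|Y|\le g'm-h|Y|=k$.

The heavy clients pay at most $2\eps/q$ in total. A random light client has no adjacent center with probability at most $\mu(Y')(1-\kappa/2)^D\le q^{-2}\le\eps$. It pays at most $3$ in that event and at most $2\eps$ otherwise. Thus $\OPT_1\le7\eps/q$.

\subparagraph*{Soundness.}
Fix at most $k$ centers and measure costs at radius $2+\eps$. Call a slot $(v,i)$ \emph{weak} if neither $a_{v,i}$ nor one of its heavy clients is a center. Let $\varphi$ be the fraction of weak slots. At most $\varphi g'm$ centers are light clients, $b$-sites or $z$-sites.

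\emph{Case 1: $\varphi\ge\varphi_0$.} At most $\varphi g'm/(1.4g)$ vertices have more than $1.4g$ open $z$-sites. Since $g'\le1.2g$, these vertices have at most $\frac67\varphi g'm$ slots. At any other vertex, the open $z$-sites cover at most a fraction $1.4\cdot\frac23=\frac{14}{15}$ of $\Omega$, by averaging. A heavy client of a weak slot whose element is not covered pays at least $\eps$. The cost is therefore at least $\eps\varphi_0/105$.

\emph{Case 2: $\varphi<\varphi_0$.} Call a $b$-site \emph{touched} if it is a center or is adjacent to one. At most $D\varphi_0g'm\le\delta\nu hm$ sites are touched. So the set $Z$ of vertices with more than $\delta h$ touched sites has $\mu(Z)\le\nu$.

Call a weak slot \emph{empty} if none of its light clients is a center. Each center makes at most one slot nonempty. The fraction of empty slots is thus at least $1-k/(g'm)\ge\kappa/(64q)\ge q^{-2}$.

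Condition the experiment on choosing an empty slot. The distribution of $v$ then has density at most $q^2$. By Lemma~\ref{lem:spread}, each $v_s$ lies in $Z$ with probability at most $\delta$, so each $b_{v_s,l_s}$ is touched with probability at most $2\delta$. With probability at least $1-2\delta D=1/2$, none of them is touched. The client is then at distance at least $3$ from all centers and pays at least $1/2$. The cost is therefore at least $\frac1q\cdot\frac\kappa{64q}\cdot\frac14\ge\kappa\eps/1024$.

In both cases the cost is at least $\eps(\log q)^{-O(1)}$. Comparing with $7\eps/q$ gives a gap of $q(\log q)^{-O(1)}$, as required.
\end{proof}

\section{Conclusion and Future Directions}

The question of~\cite{FGISZ} has no single best pair of constants as its answer. A constant cost factor is achievable for every radius factor above $2$ and is NP-hard at $2$. As the radius factor $\beta$ approaches $2$, the best cost factor grows like $(\beta-2)^{-1/2}$, up to logarithmic factors and assuming the Small-Set Expansion Hypothesis.

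Several questions remain. We have not determined the exact best $\alpha$ for a fixed $\beta>2$. It would also be good to base the square-root lower bound on $\mathsf P\ne\mathsf{NP}$ alone, and to close the logarithmic gap. By Proposition~\ref{prop:gap}, any asymptotically better algorithm needs a stronger lower bound on the optimum than~\eqref{eq:lp}. Finally, our hard instances are not Euclidean, so an $(O(1),2)$-approximation in $\mathbb R^d$ is not excluded.

\end{document}
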